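\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ngrp}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Short presentations of parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Dahmani and Guirardel, the parabolic subgroups of a finitely presented relatively hyperbolic group are finitely presented. We show that relators of length $O(K^2)$ suffice, where $K$ is the relative isoperimetric constant, and that this is optimal. We determine the number of relators needed, up to a factor $\log K$ in the exponent. We also characterize the recursively enumerable classes of groups in which parabolic subgroups can be found without a solution to the word problem of the ambient group.
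\end{abstract}

Let $G=\grp{S\mid\calR}$ be a finite presentation with relators of length at most $3$. Suppose that $G$ is hyperbolic relative to subgroups $H_1,\dots,H_n$ generated by subsets $S_1,\dots,S_n$ of $S$, with isoperimetric constant $K\geq1$ (see Section \ref{sec_markings}). Answering \cite[Problem 5.1]{Osi06}, Dahmani and Guirardel proved that each $H_i$ has a finite presentation, with relators of length at most $10^{26}\max(K,10^6)^5$ \cite[Th.~1, Cor.~3.3]{DG}. They also showed how to find the parabolic subgroups when a solution to the word problem of $G$ is provided.

How large must these presentations be, and is the word problem of $G$ needed? We start with the first question.

\begin{main}\label{th_upper}
In the situation above:
\begin{enumerate}
\item[(1)] $H_i$ is presented over $S_i$ by its relations of length at most $10^4K^2$;
\item[(2)] $H_i$ has a presentation over $S_i$ with at most $(2|S|)^{CK\log 2K}$ relators, where $C$ is a universal constant.
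\end{enumerate}
\end{main}

\begin{main}\label{th_lower}
There is $c>0$ such that each of the following occurs for arbitrarily large values of $K$:
\begin{enumerate}
\item[(1)] every presentation of $H_1$ over $S_1$ has a relator of length at least $K^2/324$;
\item[(2)] every presentation of $H_1$, over any generating set, has at least $|S|^{cK}$ relators.
\end{enumerate}
\end{main}

The bound on lengths is thus optimal up to a multiplicative constant. For the number of relators, we do not know whether the factor $\log 2K$ can be removed.

The quadratic bound comes from a statement in which the parabolic subgroups are allowed to vary. A \emph{marking} is a family $P=(P_1,\dots,P_n)$, where $P_i$ is any group generated by $S_i$. Let $G_P$ be the group obtained by adding the relations of all the $P_i$ to $\grp{S\mid\calR}$. Put $\lambda(P)=1/K$ if the $P_i$ embed in $G_P$ and $K\geq1$ is the best isoperimetric constant. Put $\lambda(P)=0$ if some $P_i$ does not embed or if there is no such constant.

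\begin{main}\label{th_cont}
If two markings $P,Q$ have the same relations of length at most $\rho$, with $\rho\geq10^4$, then
$$|\lambda(P)-\lambda(Q)|<\frac{100}{\sqrt\rho}.$$
This holds even if $S$ and $\calR$ are infinite.
\end{main}

Removing long relations gives Theorem \ref{th_upper}(1). Adding long relations gives the Dehn filling theorem of \cite{Osi07,GM} with a quadratic threshold (Corollary \ref{cor_filling}). The exponent of $\rho$ is optimal.

Our last result answers the second question. A class $\calC$ of finitely presented groups has \emph{uniformly solvable word problem} if a single algorithm solves the word problem in all finite presentations of groups of $\calC$.

\begin{main}\label{th_class}
For a recursively enumerable class $\calC$ of finitely presented groups, the following are equivalent.
\begin{enumerate}
\item[(1)] The class $\calC$ has uniformly solvable word problem.
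\item[(2)] Some algorithm, whose only input is a finite presentation of a group $G$, stops exactly when $G$ is hyperbolic relative to proper subgroups belonging to $\calC$.
\end{enumerate}
When they hold, the algorithm can be made to return generators and finite presentations of such subgroups, an isoperimetric constant, and a solution to the word problem of $G$.
\end{main}

In \cite[Th.~2 and 3]{DG}, the word problem of $G$ serves to list the short relations of actual subgroups of $G$. Here the groups $P_i$ are only guessed, and the algorithm certifies that they embed. Abelian parabolic subgroups were treated in \cite{Dah08}, and for residually finite ones the word problem of $G$ can be solved through its hyperbolic Dehn fillings. Theorem \ref{th_class} also applies, for instance, to the classes of one-relator groups and of automatic groups.

The theorem of \cite{DG} has been extended to other subgroups and other finiteness properties \cite{GP,DGO,Pat}. To our knowledge, its bound had not been improved. Our main tool, Proposition \ref{prop_global}, is a relative form of Gromov's local-to-global principle \cite{Gro,Bow,Pap95}, with a small loss in the constant as in \cite{Oll}. Earlier relative forms, and the idea of truncating the presentation of $H_i$, are in \cite{Dah08,DG}. Short separating curves were applied to isoperimetric inequalities in \cite{Pap09}. Theorem \ref{th_upper}(2) rests on a new estimate for the coarse retraction used in \cite{GP,DGO}.

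Notation is fixed in Section \ref{sec_context}, and diagrams are studied in Section \ref{sec_diagrams}. We deduce Theorems \ref{th_upper} and \ref{th_cont} and the algorithm in Section \ref{sec_conseq}. The examples of Section \ref{sec_examples} prove Theorem \ref{th_lower} and complete the proof of Theorem \ref{th_class}.

\section{Context}\label{sec_context}

\subsection{Markings and relative presentations}\label{sec_markings}

Fix a set $S$, subsets $S_1,\dots,S_n$, and a set $\calR$ of words of length $1$, $2$ or $3$ over $S^{\pm1}$. Any finite presentation of a group, given with finitely many finite subsets, can be effectively put in this form.

Given a marking $P$, write $s_i$ for the image of $s\in S_i$ in $P_i$, and set
$$F_P=F(S)*P_1*\dots*P_n,\qquad \calR'=\calR\cup\{s^{-1}s_i : i\leq n,\ s\in S_i\}.$$
Thus $G_P=F_P/\ngrp{\calR'}$. For $w\in\ngrp{\calR'}$, let $\Area(w)$ be the least number of conjugates of elements of $\calR'^{\pm1}$ with product $w$. An \emph{isoperimetric constant} is a number $K\geq1$ such that $\Area(w)\leq K\,\length(w)$ for each word $w$ over $S^{\pm1}\sqcup P_1\sqcup\dots\sqcup P_n$ that is trivial in $G_P$.

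Suppose that $S$ and $\calR$ are finite and that the $P_i$ embed in $G_P$. Then $G_P$ is hyperbolic relative to the $P_i$ if and only if an isoperimetric constant exists. This is Osin's definition, and it is independent of the finite relative presentation \cite{Osi06}. In Theorems \ref{th_upper} and \ref{th_lower}, the marking is $H=(H_1,\dots,H_n)$, and $G_H=G$.

\subsection{Weights}

Let $W$ be the space made of a vertex $o$, a loop at $o$ for each $s\in S$, and, for each $i$, a connected complex $W_i$ with fundamental group $P_i$, joined to $o$ by an edge $e_i$. Then $\pi_1(W)=F_P$. We mark the midpoint of each loop $s$ with weight $1$, and the midpoint of each $e_i$ with weight $1/2$. The \emph{weight} of a path transverse to the marked points is the sum of the weights of its crossings. Let $\|w\|$ be the least weight of a loop in the free homotopy class of $w\in F_P$.

A word defines a loop whose weight is its length, a letter $a\in P_i$ being read as $e_iae_i^{-1}$. Conversely, a loop of weight $\ell>0$ is homotopic to the loop of a word of length $\ell$. A loop of weight $0$ is trivial or conjugate into some $P_i$. Hence $\lambda(P)$ is the largest $\lambda\in[0,1]$ such that
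\begin{equation}\label{eq_lambda}
\lambda\,\Area(w)\leq\|w\|\qquad\text{for all }w\in\ngrp{\calR'}.
\end{equation}
Note that the case $\|w\|=0$ of this inequality expresses the injectivity of the maps $P_i\to G_P$. We denote by $\lambda_N(P)$ the largest $\lambda\in[0,1]$ such that \eqref{eq_lambda} holds for all $w$ of area at most $N$.

When the $P_i$ embed in $G_P$, we also use the \emph{coned-off complex} $X$. Its $1$-skeleton is the Cayley graph of $G_P$ over $S$, together with a \emph{cone vertex} for each coset $gP_i$, joined to all elements of that coset. This graph is obtained from the $G_P$-cover of $W$ by collapsing the lifts of the $W_i$, which are simply connected. Its fundamental group is therefore $\ngrp{\calR'}$. The $2$-cells of $X$ are attached along the lifts of the relators in $\calR'$, so they have at most three sides, and $\Area$ is the usual area of loops in $X$.

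\subsection{Planar separators}

\begin{theo}[Miller \cite{Mil}]\label{thm_miller}
Consider a simple graph with $p$ vertices that triangulates the sphere. Give its vertices non-negative masses of sum $1$, each less than $1/3$. There is an embedded cycle with at most $\sqrt{8p}$ vertices such that each of the two open discs it bounds has mass at most $2/3$.
\end{theo}

\section{Diagrams}\label{sec_diagrams}

We show that $\lambda_N(P)$ only involves the relations of length at most $2N$ (Proposition \ref{prop_local}), and that it is close to $\lambda(P)$ (Proposition \ref{prop_global}).

\subsection{Vocabulary}

\paragraph{Tracks.}
We work with the duals of Van Kampen diagrams, as in \cite{BP}. A \emph{diagram} over $P$ consists of a disc $D$, finitely many disjoint closed discs in its interior, called \emph{cells}, and a map to $W$ from the complement of the open cells. This map is transverse to the marked points, and sends the boundary of each cell to the loop of an element of $\calR'^{\pm1}$. The components of the preimage of the marked points are the \emph{tracks}. At most three ends of tracks lie on each cell.

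A transverse loop bounds a diagram with $m$ cells if and only if it represents a product of $m$ conjugates of elements of $\calR'^{\pm1}$. A diagram is \emph{minimal} if its number of cells is the area of its boundary loop. In a minimal diagram, a closed track surrounds no cell, since it is mapped to a point. It can be erased by redefining the map on a slightly larger disc. We always assume that minimal diagrams have no closed track.

\paragraph{Cuts.}
A \emph{cut} is a simple closed curve in the interior of $D$, or a properly embedded arc, which avoids the cells and is transverse to the tracks. A closed cut bounds one subdiagram, and an arc divides $D$ into two. Subdiagrams of a minimal diagram are minimal.

\paragraph{Pictures.}
The \emph{picture} $\Pi$ of a diagram is the union of its cells and tracks. Each cell is labelled by its relator, and each track by its marked point and a co-orientation. Such labelled configurations make sense without reference to $P$. The components of $D\setminus\Pi$ are the \emph{regions}. A region has \emph{type $i$} if it maps to the component of $W\setminus\{\text{marked points}\}$ that contains $W_i$. The other regions map to a contractible set.

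A loop is \emph{spelled} if each of its passages through a space $W_i$ is given as a word over $S_i$. We call the letters of these words \emph{coefficients}. The loop of a relator is spelled, with at most one coefficient. A \emph{filling} of a spelled loop is a picture with this boundary such that $\Pi\cup\partial D$ is connected. Its regions are discs, and one reads a word over $S_i$ around each region of type $i$. A filling comes from a diagram over $P$ if and only if each of these words is trivial in the corresponding $P_i$. We then say that it is \emph{$P$-valid}.

\begin{lemma}\label{lem_filling}
If $\lambda_N(P)>0$, then $\Pi\cup\partial D$ is connected in every minimal diagram with at most $N$ cells.
\end{lemma}

\begin{proof}
A component of $\Pi$ that misses $\partial D$ contains a cell, and is surrounded by a closed cut disjoint from $\Pi$. This cut has weight $0$ and area between $1$ and $N$, so $\lambda_N(P)=0$.
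\end{proof}

\begin{rem}
The area used in \cite{DG} also counts the triangles of the multiplication tables of the $H_i$. An isoperimetric constant in that sense is thus one in ours. Conversely, in a minimal diagram with $m$ cells for a word of length $\ell$, the regions are discs carrying at most $m+\ell$ parabolic letters in all. They can be filled with at most $m+\ell$ such triangles. So the best constants for the two conventions differ by a factor at most $3$.
\end{rem}

\subsection{Connected pictures}

Let $\psi$ be a concave, strictly increasing function on $[0,\infty)$ with $\psi(0)=0$. In particular, $\psi$ is subadditive. Say that $w\in\ngrp{\calR'}$ is \emph{$\psi$-bad} if $\|w\|<\psi(\Area(w))$. A \emph{smallest} $\psi$-bad element is one that minimizes $(\Area(w),\|w\|)$ in lexicographic order.

\begin{lemma}\label{lem_connected}
Let $w$ be a smallest $\psi$-bad element, and let $D$ be a minimal diagram for a loop of weight $\|w\|$ representing it. The picture of $D$ is connected and contains a cell.
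\end{lemma}

\begin{proof}
Since $w$ is bad, $m=\Area(w)$ is positive. Suppose that $\Pi$ is disconnected. The frontier of a regular neighbourhood of one of its components then contains a cut, disjoint from $\Pi$, with a part of $\Pi$ on each side.

If this cut is closed, it surrounds a cell. It has weight $0$ and positive area, so it represents a bad element. By the choice of $w$, it surrounds all $m$ cells and $\|w\|=0$. No cell or track is left outside, which is a contradiction.

If the cut is an arc, it gives two minimal diagrams, with $m_1$ and $m_2$ cells and with boundary weights $\ell_1$ and $\ell_2$. We have $m_1+m_2=m$ and $\ell_1+\ell_2=\|w\|$. Neither pair $(m_j,\ell_j)$ is $(0,0)$, so both are smaller than $(m,\|w\|)$, and neither boundary is bad. Then $\psi(m)\leq\psi(m_1)+\psi(m_2)\leq\|w\|$, again a contradiction.
\end{proof}

\begin{prop}\label{prop_local}
The number $\lambda_N(P)$ depends only on the relations of length at most $2N$ of the groups $P_i$. If $S$ and $\calR$ are finite, one can decide from these relations whether $\lambda_N(P)\geq\eta$, for any given rational $\eta\in(0,1]$.
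\end{prop}

\begin{proof}
Let $\Pi$ be a connected picture having between $1$ and $N$ cells. Its regions that miss $\partial D$ are discs, and carry words of length at most $N$. Call $\Pi$ \emph{admissible} if these words are trivial in the groups $P_i$. Any other region is a disc that meets $\partial D$ in a single interval, or an annulus if no track reaches $\partial D$. Copy the coefficients that such a region sees on the cells onto its intersection with $\partial D$. This defines a spelled loop $\partial\Pi$, with at most $N$ coefficients and at most $3N$ crossings.

If $\Pi$ is admissible, then $\partial\Pi$ bounds a diagram over $P$ with picture $\Pi$. Conversely, if a diagram over $P$ has picture $\Pi$, then $\Pi$ is admissible, and the boundary loop is homotopic to $\partial\Pi$ and has the same weight.

For $\eta\in(0,1]$, we claim that $\lambda_N(P)\geq\eta$ is equivalent to the following condition.
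\begin{itemize}
\item[$(*)$] For each admissible $\Pi$, the loop $\partial\Pi$ has a $P$-valid filling whose number $m$ of cells satisfies $m\leq N$ and $\eta m\leq\mathrm{weight}(\partial\Pi)$.
\end{itemize}
If $\lambda_N(P)\geq\eta$, a minimal diagram for $\partial\Pi$ provides such a filling, by Lemma \ref{lem_filling}. If $\lambda_N(P)<\eta$, take $\psi(m)=\eta m$. A smallest bad element has area at most $N$, and Lemma \ref{lem_connected} gives an admissible picture for which $(*)$ fails.

Condition $(*)$ only tests words of length at most $2N$ in the groups $P_i$. When $S$ and $\calR$ are finite, it involves finitely many pictures, which can be listed.
\end{proof}

\subsection{Reduction to diagrams of small area}

\begin{lemma}\label{lem_cut}
Consider a diagram with connected picture and with $m\geq5000$ cells. It has a cut of weight at most $6\sqrt m$ with at least $m/4$ cells on each side.
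\end{lemma}

\begin{proof}
Every track has an end on a cell. Collapse each cell to a vertex, collapse $\partial D$ to a vertex $\infty$, and subdivide each track once near each of its ends that lies on a cell. The result is a simple graph in the sphere, with at most $4m+1$ vertices. Add edges to get a triangulation, and give mass $1/m$ to each vertex that comes from a cell. Theorem \ref{thm_miller} gives a cycle with at most
$$\sqrt{8(4m+1)}\leq\min(6\sqrt m,\ m/12)$$
vertices, having at most $2m/3$ cells strictly on each side.

Move the edges of the cycle slightly, so that it meets the original graph only at vertices. A vertex other than $\infty$ has degree at most $3$ in that graph. We can therefore push the curve off it, on a side where it crosses at most one track. We obtain a cut of weight at most $6\sqrt m$, which is an arc if the cycle passes through $\infty$. Each side contains at most $2m/3+m/12=3m/4$ cells.
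\end{proof}

\begin{prop}\label{prop_global}
For every marking $P$ and every integer $N\geq5000$,
$$\lambda_N(P)-\frac{70}{\sqrt N}\leq\lambda(P)\leq\lambda_N(P).$$
\end{prop}

\begin{proof}
The second inequality is clear. For the first, put $\eps=70/\sqrt N$ and $\eta=\lambda_N(P)-\eps$. We may assume that $\eta>0$. Let
$$\psi(m)=\eta m+\min(\eps m,\ 35\sqrt m).$$
Then $\eta m\leq\psi(m)\leq\lambda_N(P)\,m$ for all $m$, and $\psi(m)=\eta m+35\sqrt m$ for $m\geq N/4$. It is enough to show that no element is $\psi$-bad.

Otherwise, let $w$ be a smallest bad element. Its area $m$ is larger than $N$. Take a diagram as in Lemma \ref{lem_connected}, and a cut as in Lemma \ref{lem_cut}. The numbers $m_1,m_2$ of cells on the two sides lie in $[m/4,3m/4]$.

If the cut is closed and surrounds $m_1$ cells, the element it represents is not bad. This gives $6\sqrt m\geq\psi(m_1)\geq35\sqrt{m/4}$, which is false.

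So the cut is an arc, and the boundaries of the two subdiagrams are not bad. Since $\sqrt{m_1}+\sqrt{m_2}\geq\frac{1+\sqrt3}{2}\sqrt m$, we get
$$\|w\|+12\sqrt m\ \geq\ \psi(m_1)+\psi(m_2)\ \geq\ \eta m+35\,\frac{1+\sqrt3}{2}\sqrt m\ \geq\ \psi(m)+12\sqrt m.$$
This contradicts the fact that $w$ is bad.
\end{proof}

\subsection{Loops through a cone vertex}

The next lemma is needed only to count relators. We assume that $\lambda(P)\geq1/K$. Let $d$ be the distance in the $1$-skeleton of $X$, all edges now having length $1$, and let $d_S$ be the word metric of $G_P$ over $S$.

\begin{lemma}\label{lem_angle}
Let $z_0,z_1,\dots,z_\ell=z_0$ be the vertices of an edge loop based at a cone vertex $z_0$. Assume that $d(z_0,z_t)\geq\frac13\min(t,\ell-t)$ for all $t$. Then
$$d_S(z_1,z_{\ell-1})\leq32K\log(2K\ell)+1.$$
\end{lemma}

\begin{proof}
Take a minimal diagram for the loop. Lifting it, we associate vertices, edges and $2$-cells of $X$ to its regions, tracks and cells. It has at most $K\ell$ cells, hence at most $2K\ell$ tracks. Let $p_1,\dots,p_\ell\in\partial D$ be the ends of tracks that correspond to the successive edges of the loop.

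Make the set of tracks into a graph, by joining two tracks if they end on a common cell. In a $2$-cell of $X$, the vertices that belong to $G_P$ are at mutual $d_S$-distance at most $1$. It is thus enough to bound the distance in this graph between the tracks $\tau\ni p_1$ and $\tau'\ni p_\ell$.

Let $n_j$ be the number of tracks at distance at most $j$ from $\tau$. Let $V_j$ be the union of these tracks and of the cells they touch. This set is connected. Let $t$ be the largest index with $p_t\in V_j$, and suppose that $t\leq\ell/2$. The frontier of a regular neighbourhood of $V_j$ contains an arc that starts just before $p_1$ and ends just after $p_t$. This arc crosses only tracks at distance $j+1$ from $\tau$, each at most twice. Its number $a$ of crossings therefore satisfies
$$t/3\leq d(z_0,z_t)\leq a\leq2(n_{j+1}-n_j).$$
The arc cuts off a minimal subdiagram containing $V_j$, with $t+a\leq4a$ boundary crossings, hence with at most $4Ka$ cells. Counting the ends of the tracks of $V_j$ gives $2n_j\leq12Ka+t\leq15Ka$. Consequently,
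$$n_{j+1}\geq\Big(1+\frac1{15K}\Big)n_j.$$

Since $1\leq n_j\leq2K\ell$, some $V_j$ with $j\leq16K\log(2K\ell)$ contains a point $p_t$ with $t>\ell/2$. Symmetrically, a connected set grown from $\tau'$ within the same bound contains a point $p_{t'}$ with $t'<\ell/2+1$. As $1\leq t'\leq t\leq\ell$, these two connected subsets of the disc meet. They share a cell or a track, and the lemma follows.
\end{proof}

\section{Consequences}\label{sec_conseq}

\begin{proof}[Proof of Theorem \ref{th_cont}]
Let $N=\lfloor\rho/2\rfloor\geq5000$. Proposition \ref{prop_local} gives $\lambda_N(P)=\lambda_N(Q)$. By Proposition \ref{prop_global}, $|\lambda(P)-\lambda(Q)|\leq70/\sqrt N<100/\sqrt\rho$.
\end{proof}

\begin{coro}\label{cor_length}
Let $G=\grp{S\mid\calR}$ and $H_i=\grp{S_i}\subset G$. If $K$ is an isoperimetric constant for the marking $H$, then $H_i$ is presented over $S_i$ by its relations of length at most $10^4K^2$.
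\end{coro}

\begin{proof}
Let $P_i$ be the group defined by these relations. Then $G_P=G$, and $P$ and $H$ have the same relations of length at most $10^4K^2$. Theorem \ref{th_cont} gives $\lambda(P)>\lambda(H)-1/K\geq0$. Hence $P_i$ embeds in $G$, and its image is $H_i$.
\end{proof}

This proves Theorem \ref{th_upper}(1), without any finiteness assumption on $S$ or $\calR$.

\begin{coro}\label{cor_filling}
Assume that $\lambda(P)\geq1/K$. For each $i$, let $N_i\lhd P_i$ contain no non-trivial element of length at most $4\cdot10^4K^2$ over $S_i$. Then the groups $P_i/N_i$ embed in $G_P/\ngrp{N_1,\dots,N_n}$, and this marking has isoperimetric constant $2K$.
\end{coro}

\begin{proof}
Apply Theorem \ref{th_cont} with $Q_i=P_i/N_i$ and $\rho=4\cdot10^4K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_upper}(2)]
Geodesic triangles in the $1$-skeleton of $X$ are $\delta$-thin, for an integer $\delta\geq1$ bounded by a universal polynomial in $K$ (see the proof of \cite[Th.~III.H.2.9]{BH}). Let $v$ be the cone vertex of $H_i$. For each $x\in G$, choose a geodesic from $v$ to $x$, and let $\pi(x)\in H_i$ be its second vertex. The map $\pi$ is the identity on $H_i$.

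Let $x,y\in G$ be adjacent. If both chosen geodesics are longer than $2\delta$, stop them at distance $2\delta$ from $v$, and join their ends by a path of length at most $\delta$. Otherwise, join them by the edge $[x,y]$. In both cases we get a loop of length at most $6\delta$ to which Lemma \ref{lem_angle} applies. Hence
$$d_S(\pi(x),\pi(y))\leq r:=32K\log(12K\delta)+1=O(K\log2K).$$

Let $T=\{t\in H_i : d_S(1,t)\leq r\}$, so that $|T|\leq(2|S|+1)^r$. Choose a word $\omega_t$ over $S_i$ representing each $t\in T$. Let $P_i$ be the group generated by $S_i$, with the relations
$$\omega_t\,\omega_{t'}=\omega_{tt'}\quad(t,t',tt'\in T),\qquad \omega_s=s\quad(s\in S_i).$$
These relations hold in $H_i$, and there are at most $|T|^2+|S_i|$ of them.

Label each oriented edge $[x,y]$ of the Cayley graph of $G$ by the element $\omega_{\pi(x)^{-1}\pi(y)}$ of $P_i$. Opposite edges have inverse labels, and the product of the labels around a relator of $\calR$ is trivial. Since $G=\grp{S\mid\calR}$, the product along any loop is trivial. For the loop at $1$ that reads a relation of $H_i$ over $S_i$, this product is the relation itself. So $P_i=H_i$.
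\end{proof}

\begin{coro}\label{cor_algo}
There is an algorithm whose input consists of finite sets $S,S_i,\calR$ and of solutions to the word problems of the groups of a marking $P$, with the following behaviour. It stops exactly when the $P_i$ embed in $G_P$ and $G_P$ is hyperbolic relative to them. It then returns an isoperimetric constant and a solution to the word problem of $G_P$, and it decides whether each $P_i$ is a proper subgroup.
\end{coro}

\begin{proof}
For $k=1,2,\dots$, put $N=2\cdot10^4k^2$, and test whether $\lambda_N(P)\geq1/k$ by Proposition \ref{prop_local}. If $\lambda(P)>0$, the test succeeds as soon as $k\geq1/\lambda(P)$. Conversely, if it succeeds, Proposition \ref{prop_global} gives $\lambda(P)\geq1/K$ with $K=2k$.

By Lemma \ref{lem_filling}, a word $w$ over $S$ is then trivial in $G_P$ if and only if it has a $P$-valid filling with at most $K\,\length(w)$ cells. This can be checked.

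Finally, suppose that $s\in S$ is equal in $G_P$ to some $a\in P_i$. A minimal diagram for $s^{-1}a$ has at most $2K$ cells. The region along the letter $a$ is a disc, so it expresses $a$ as a product of at most $2K$ coefficients (compare \cite[Lemma 3.4]{DG}). We can thus decide whether $S\subset P_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_class}, $(1)\Rightarrow(2)$]
Using Tietze transformations, enumerate all finite data $S,S_i,\calR$, together with finite presentations over the $S_i$ of groups $P_i\in\calC$, and an isomorphism from $G_P$ to $G$. By (1), we can run the algorithm of Corollary \ref{cor_algo} on each of them, in parallel. Stop when one run ends and declares all the $P_i$ proper. The output is then correct. Any relatively hyperbolic structure on $G$ with proper parabolic subgroups in $\calC$ appears in the enumeration, so the algorithm stops if there is one.
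\end{proof}

\section{Examples}\label{sec_examples}

\subsection{A long relator}

\begin{proof}[Proof of Theorem \ref{th_lower}(1)]
Let $k\geq2$. Take a $k\times k$ grid, and divide each square by a diagonal. To each of its $4k$ boundary edges, glue a \emph{tooth}: a $(k+1)$-gon divided into $k-1$ triangles. We get a triangulated disc $\Delta$ with $4k^2$ boundary edges. Let $S$ be the set of its edges, $S_1$ the set of its boundary edges, and $\calR$ the set of boundary words of its triangles.

The presentation complex is $\Delta$ with all vertices identified. The Cayley complex is therefore a tree of copies of $\Delta$, glued at vertices. Its only embedded cycles labelled over $S_1$ are the boundaries of these copies. So every presentation of $H_1$ over $S_1$ has a relator of length at least $4k^2$. It remains to see that $K=36k$ is an isoperimetric constant.

Let $\Sigma$ be the sphere obtained by coning off $\partial\Delta$. We claim that an embedded cycle of length $\ell$ in $\Sigma$ has a side with at most $12k\ell$ triangles. This is clear if $\ell\geq k$, because $\Sigma$ has at most $10k^2$ triangles. Assume that $\ell<k$. Extend each row and each column of the grid by the two teeth at its ends, and by the cone triangles on these teeth. The extended rows and columns cover $\Sigma$. Each has at most $6k$ triangles, and is connected across edges. At most $\ell$ rows and $\ell$ columns have triangles on both sides of the cycle. There remain at least one row and one column, and all the remaining ones lie on the same side, since every row shares a triangle with every column. The other side has at most $12k\ell$ triangles.

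It suffices to bound the area of embedded cycles of $X$. One that avoids the cone vertices lies in a single copy of $\Delta$, and the claim applies. Suppose that it passes through the cone vertex $v$ of a coset. Let $Z$ be the union of the copies of $\Delta$ whose boundary lies in that coset. Each component of the complement in $X$ of $Z$ and of the cone at $v$ is attached at a single vertex. So, apart from its two edges at $v$, the cycle is a path in $Z$. This path is a concatenation of subpaths of lengths $\ell_j\geq1$, each joining two boundary vertices in one copy of $\Delta$. Close each subpath through $v$. The claim bounds the total area by $\sum_j12k(\ell_j+2)\leq36k\sum_j\ell_j$.
\end{proof}

In this example, $H_1$ and the free group $Q_1$ on $S_1$ have the same relations of length less than $4k^2$, while $\lambda(H)\geq1/(36k)$ and $\lambda(Q)=0$. Thus the exponent in Theorem \ref{th_cont} cannot be improved.

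\subsection{Many relators}

The next example is an analogue, for graph products of finite groups, of the kernels studied in \cite{BB,DL}.

\begin{proof}[Proof of Theorem \ref{th_lower}(2)]
Let $q\geq k\geq2$ and $\Phi=(\bbZ/q)^k$. All implicit constants below are independent of $q$ and $k$.

\medskip\noindent\emph{The group.}
Let $\bbD\subset\mathbb H^3$ be a regular right-angled dodecahedron, with faces $f_0,\dots,f_{11}$, and let $\Delta$ be the disc $f_1\cup\dots\cup f_{11}$. Let $\Gamma$ be the graph product of copies $\Phi_1,\dots,\Phi_{11}$ of $\Phi$, two copies commuting when their faces are adjacent. For $x\in\bbD$, let $\Gamma_x$ be the product of the $\Phi_j$ with $j\geq1$ and $x\in f_j$. Define $\calB$ as the quotient of $\Gamma\times\bbD$ in which $(g,x)=(g',x)$ whenever $g^{-1}g'\in\Gamma_x$.

This complex is simply connected \cite[Ch.~II.12]{BH}. Its vertex links are spherical joins of three discrete sets, so it is $\mathrm{CAT}(-1)$. We call the components of $\Gamma\cdot f_0$ \emph{walls}. They are convex, because their links are sub-joins. A collar of $f_0$ in $\bbD$ gives disjoint collars of the walls. Distinct walls are thus at distance at least some $\eps>0$ that depends only on $\bbD$.

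Let $G$ be the kernel of the map $\Gamma\to\Phi$ that is the identity on each $\Phi_j$, and put $G_x=G\cap\Gamma_x$. The complex $\calB'=\Gamma\cdot\Delta$ is a retract of $\calB$, so it is simply connected. Each $\Gamma_x$ with $x\in\Delta$ maps onto $\Phi$, so $\Delta$ is a strict fundamental domain for the action of $G$ on $\calB'$. Hence $G$ is the direct limit of the groups $G_x$, $x\in\Delta$ \cite[Cor.~II.12.21]{BH}.

Each $G_x$ is a product of $k$ coordinate factors of order at most $q^2$. Let $S$ be the set of non-trivial elements of the groups $G_x$ that have at most two non-trivial coordinates, and let $\calR$ consist of all relations of length at most $3$ between them. These include a presentation of each $G_x$, so $G=\grp{S\mid\calR}$. Every $G_x$ lies in the group of one of the $15$ interior vertices of $\Delta$, so $|S|\leq15\binom k2q^4\leq q^9$.

Let $H_1$ be the stabilizer in $G$ of the wall $Y$ containing $f_0$. It acts on the $1$-skeleton of $Y$ with strict fundamental domain $\partial\Delta$, so it is generated by the $G_x$ with $x\in\partial\Delta$. Let $H_2,\dots,H_{16}$ be the finite groups $G_x$ of the interior vertices, and let $S_i=S\cap H_i$.

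The group $H_1$ acts on the contractible complex $Y$ with finite stabilizers. The quotient consists of $|\Phi|$ pentagons with a common boundary, so the second rational Betti number of $H_1$ is $q^k-1$. Any presentation of $H_1$ therefore has at least $q^k-1\geq|S|^{k/18}$ relators. We conclude by finding an isoperimetric constant $K=O(k)$.

\medskip\noindent\emph{Letters in $H_1$.}
Let $w$ be a word that is trivial in $G$, and let $\ell$ be the number of its letters outside the alphabet $H_1$. We show that $\Area(w)=O(k\ell)$. At a cost of at most $\ell$, we may replace the letters of $S$ by letters of $H_2,\dots,H_{16}$.

Suppose that two $H_1$-letters of $w$ travel in the same coset. Up to cyclic permutation, $w=aubu'$, where $a,b\in H_1$ and $u$ represents some $h\in H_1$. Then $w$ is a product of conjugates of the trivial words $uh^{-1}$ and $(ahb)u'$. Each has fewer $H_1$-letters than $w$, and the other $\ell$ letters are distributed between them. By induction, we may assume that the $H_1$-letters travel in distinct cosets. There are then at most $\ell$ of them, unless $w$ is trivial in $F_H$.

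Fix a vertex $x_0$ of $f_0$. Its images under the prefixes of $w$ are the vertices of a geodesic polygon in $\calB$, with at most $2\ell$ sides. The sides given by $H_1$-letters, which we call \emph{long}, lie in distinct walls. The other sides have length $O(1)$. By Reshetnyak's theorem \cite{Res}, there is a convex polygon $\Omega\subset\mathbb H^2$ and a $1$-Lipschitz map $\Omega\to\calB$ that sends its sides isometrically onto those of our polygon. The area of $\Omega$ is at most $2\pi\ell$, and its long sides are at mutual distance at least $\eps$.

Mark points at intervals $\eps$ on the long sides of $\Omega$. Only $O(\ell)$ of them are within $\eps/2$ of a side that is not long. The others are centres of disjoint half-discs of radius $\eps/2$ in $\Omega$. So the long sides have total length $O(\ell)$. Following each of them in the $1$-skeleton of its wall, we rewrite $w$, without changing its value in $F_H$, as a product of $O(\ell)$ letters from the groups $G_x$, where $x$ ranges over the vertices of $\Delta$.

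\medskip\noindent\emph{The area.}
Represent each letter $a\in G_x$ by a bounded edge path from $x_0$ to $x$ in $\Delta$, followed by one from $x$ to $ax_0$ in $a\Delta$. Then $w$ gives an edge loop $\gamma$ of length $O(\ell)$ in $\calB'$. Since $\calB$ is $\mathrm{CAT}(-1)$ and is built from copies of $\bbD$, this loop bounds a disc made of $O(\ell)$ pentagons. Replacing each $gf_0$ by $g\Delta$, we may take this disc in $\calB'$.

Write the successive edges of any edge loop of $\calB'$ as translates $g_j\sigma_j$ of edges of $\Delta$. Each $g_j^{-1}g_{j+1}$ lies in the group of the common vertex, and these letters form a cyclic word in $F_H$. Changing one choice of $g_j$ modifies this word by a relation that identifies two copies of an element of an edge group. This element is a product of at most $k$ elements of $S$ lying in the edge group, so the relation has area at most $2k$.

Fix one choice for each edge of $\calB'$. This defines a homomorphism from the fundamental group of its $1$-skeleton to $F_H$. The boundary of a pentagon $gf_j$ is sent to an element of area at most $10k$, since choosing $g$ for its five edges gives the trivial word. Likewise, the image of $\gamma$ is turned into a conjugate of $w$ by $O(\ell)$ changes of choice. Hence $\Area(w)=O(k\ell)$.
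\end{proof}

\subsection{The word problem of the parabolic subgroups}

We finish with a construction in the style of Adian and Rabin. In this subsection, $P$ denotes a single group.

\begin{lemma}\label{lem_rabin}
Consider a finite presentation of a group $P$, a word $u$ in its generators, and elements $b_1,\dots,b_r$ of $P*F(x,y)$, each equal to a generator of $P$ or to $[x,y]$. One can compute a finite presentation of a group $G_u$, with a homomorphism $P\to G_u$, such that:
\begin{itemize}
\item if $u=1$ in $P$, then $G_u=(P*F(x,y))/\ngrp{b_1,\dots,b_r}$;
\item if $u\neq1$ in $P$, then $P$ embeds as a proper subgroup of $G_u$, and $G_u$ is hyperbolic relative to $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=P*\grp x*\grp y*\grp t$. Put $z_0=t$ and $z_j=tb_jt$ for $1\leq j\leq r$. Choose integers $c_{j,1},\dots,c_{j,30}$ of sum $0$ for each $j$, all with distinct absolute values at least $2$. Define $G_u$ as the quotient of $F$ by the relators
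$$z_j\,u\,x^{c_{j,1}}\,u\,x^{c_{j,2}}\cdots u\,x^{c_{j,30}},\qquad0\leq j\leq r.$$
If $u=1$, these relators reduce to the $z_j$, which gives the first assertion.

If $u\neq1$, each relator has at least $61$ syllables in $F$. A syllable $x^c$ with $|c|\geq2$ occurs at most once among the relators and their inverses, so it cannot be an interior syllable of a piece. Pieces thus have at most $9$ syllables, and the condition $C'(1/6)$ holds over $F$. By \cite[Th.~V.9.3]{LS}, a non-trivial element of the kernel of $F\to G_u$ contains more than half of a relator. It follows that the four factors embed, that $x\notin P$, and that Dehn's algorithm gives a linear relative isoperimetric inequality. So $G_u$ is hyperbolic relative to the four factors. The three cyclic ones are hyperbolic, and can be omitted by \cite[Th.~2.40]{Osi06}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_class}, $(2)\Rightarrow(1)$]
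Given $P\in\calC$ and a word $u$, apply Lemma \ref{lem_rabin}, taking for the $b_j$ all the generators of $P$ and $[x,y]$. If $u=1$, then $G_u=\bbZ^2$, which is not hyperbolic relative to any family of proper subgroups. The algorithm of (2) therefore stops on $G_u$ exactly when $u\neq1$. Running it alongside an enumeration of the relations of $P$ decides whether $u=1$.
\end{proof}

Even a promise of relative hyperbolicity does not allow one to dispense with all word problems.

\begin{coro}
No algorithm computes a finite presentation of $\grp{S_1}$ from a finite presentation of $G$ and a finite set $S_1\subset G$ alone, even if $G$ is known to be hyperbolic relative to $\grp{S_1}$.
\end{coro}

\begin{proof}
Let $U$ be a finitely presented group with unsolvable word problem. Apply Lemma \ref{lem_rabin} to $P=U*\grp b$, with $u\in U$, $r=1$ and $b_1=b$. In both cases $G_u$ is hyperbolic relative to the image of $P$. This image is $U$ if $u=1$, and $U*\bbZ$ otherwise. A finite presentation of it would give the rank of its abelianization, and so would decide whether $u=1$.
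\end{proof}

\end{document}
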